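\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tolaw}{\stackrel{\mathcal{L}}{\longrightarrow}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{A short proof of the central limit theorem with random centering\\ for multicolour urn models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller showed that the composition of a balanced, possibly reducible P\'olya urn has mixed Gaussian fluctuations once the random terms caused by its large eigenvalues are subtracted. We give a short, self-contained proof. The composition is written exactly as a sum of matrix powers applied to slightly perturbed martingale differences. This turns the residual into one weighted sum with an explicit kernel. The convergence of the proportions, the limit law and its covariance matrix all follow from this representation, and the jump of the kernel shows which colours have positive limiting variance. The original statement needs amending in three borderline situations. We prove the amended statement and show that the changes are necessary.
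\end{abstract}

\noindent\textbf{MSC2020:} 60F05, 60C05, 60G42.

\noindent\textbf{Keywords:} Generalised P\'olya urn, random centering, Gaussian mixture, martingale differences.

\section{Introduction}

Consider an urn with balls of $q$ colours. At each step a ball is chosen uniformly at random. If it has colour $j$, the composition vector changes by the $j$-th column of a fixed \emph{generating matrix} $R\in\Zset^{q\times q}$. All columns of $R$ have the same sum $r>0$, and $X_n$ denotes the composition after $n$ draws.

Call an eigenvalue of $R$ \emph{small}, \emph{critical} or \emph{large} if its real part is less than, equal to or greater than $r/2$. If the urn is irreducible and $r$ is its only large eigenvalue, then $X_n$ is asymptotically normal \cite{AK,BH,J04}. A further large eigenvalue $\lambda$ contributes a random multiple of $n^{\lambda/r}$ \cite{J04,Pou}, and in a reducible urn even the limit $V$ of the proportions may be random \cite{Gou}. The fluctuations around such random terms were determined by Heyde \cite{Hey} for P\'olya's original urn, by M\"uller and Neininger \cite{MN} for cyclic urns, and by M\"uller \cite{Mu} for general diagonalisable $R$. Recently, Kolesko, Ko{\l}odziejska and Meiners \cite{KKM} obtained results of this kind for irreducible multi-type Crump--Mode--Jagers processes, with applications to urns.

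The purpose of this article is a short proof of M\"uller's theorem, in the following form.

\begin{thm}\label{intro}
Assume (A1)--(A4) of Section \ref{prelim}. Let $\lambda_1,\dots,\lambda_q$ be the eigenvalues of $R$ and $v_1,\dots,v_q$ a corresponding basis of right eigenvectors. There are complex mean zero random variables $\Xi_k$ and a centered Gaussian mixture $\mathcal N(0,A_V)$ with the following properties.
\begin{enumerate}
\item If no dominant class of colours has a critical eigenvalue, then
\[
\frac1{\sqrt n}\Big(X_n-\E X_n-\sum_{\Re\lambda_k\ge r/2}n^{\lambda_k/r}\Xi_kv_k\Big)\tolaw\mathcal N(0,A_V).
\]
\item If some dominant class has a critical eigenvalue, then
\[
\frac1{\sqrt{n\log n}}\Big(X_n-\E X_n-\sum_{\Re\lambda_k>r/2}n^{\lambda_k/r}\Xi_kv_k\Big)\tolaw\mathcal N(0,A_V).
\]
\end{enumerate}
\end{thm}

The full version, Theorem \ref{fluc}, also gives $A_V$ and decides which of its diagonal entries are positive. It departs from \cite[Theorem 2.3]{Mu} in three borderline situations, in which that statement is incorrect as printed; see Remark \ref{compare}.

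As usual, we split each increment of $X_n$ into its conditional mean and a martingale difference. Iterating the resulting recursion expresses $X_n$ through long products of matrices, as in Bai and Hu \cite{BH}, Janson \cite{J20,J25} and Zhang \cite{Zh}, or through quotients of Gamma functions in each eigendirection, as in \cite{Mu}. From \cite{Mu} we keep the idea that the small components are driven by the draws before time $n$, and the residuals of the large components by the draws after time $n$. The simplification comes from three observations.
\begin{itemize}[itemsep=2pt]
\item The products are not needed. If the $j$-th martingale difference is changed by $O(1/j)$, they become exactly the powers $(n/j)^{R/r}$, which are familiar from the Gaussian approximations in \cite{ZH,Zh}. This removes the product estimates, the Gamma functions and the exceptional case of a vanishing factor.
\item All non-critical components together form a single sum with real weights $G(j/n)$. Its covariance is a Riemann sum, so there is no splitting into real and imaginary parts and no case distinction over pairs of eigenvalues. The same representation proves that the proportions converge.
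\item The kernel $G$ jumps at $1$, and the jump acts as the identity on the limiting noise. In the $\sqrt n$ regime this gives the range of $A_V$ in a few lines. No normal form of $R$, special eigenbasis or distinctness of eigenvalues is required.
\end{itemize}
No result about urns is used in the proof, and the one limit theorem for weighted sums that we need is proved directly.

Section \ref{Main} contains the assumptions, the precise theorem and some examples. The representation of $X_n$ is derived in Section \ref{repr}, and Section \ref{Proof} completes the proof.

\medskip
\textbf{Notation.} We write $v^{(i)}$ for the coordinates of a vector, $\top$ and $*$ for transpose and conjugate transpose, $e_i$ for the unit vectors and $\mathbf 1$ for the all ones vector. The Euclidean norm and its operator norm are both denoted by $\|\cdot\|$. Constants $C$ are deterministic and may change from line to line. For a random covariance matrix $\Gamma$, the law with characteristic function $\theta\mapsto\E\exp(-\frac12\theta^\top\Gamma\theta)$ is denoted by $\mathcal N(0,\Gamma)$.

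\section{Main result}\label{Main}

\subsection{Preliminaries}\label{prelim}

The initial composition $X_0\in\Nset_0^q$ is deterministic, and we assume the following.
\begin{enumerate}[itemsep=0pt]
\item[(A1)] Every column of $R$ sums to $r\in\Nset$.
\item[(A2)] The off-diagonal entries of $R$ are non-negative. A negative entry $R_{ii}$ divides $X_0^{(i)}$ and all entries of row $i$.
\item[(A3)] Every colour appears in the urn with positive probability.
\item[(A4)] $R$ is diagonalisable over $\Cset$.
\end{enumerate}
The first three conditions are those of \cite{Mu}. The last is weaker than the hypotheses there, which include an eigenbasis of $R$ with further properties. By (A1) and (A2), $X_n$ stays non-negative and the urn holds $s_n=s_0+rn$ balls at time $n$. We put
\[
x_n:=X_n/s_n,\qquad Y_n:=X_n-\E X_n .
\]

\emph{Dominant colours.} Draw an arrow $j\to i$ if $i\ne j$ and $R_{ij}>0$. A strongly connected component of this graph is a \emph{dominant class} if no arrow leaves it. Let $D$ be the union of the dominant classes. From every colour there is a path to $D$. The spaces $\Rset^D$ and $\Cset^D$ of vectors that vanish outside $D$ are invariant under $R$. The restriction $R_D$ of $R$ to $\Cset^D$ is block diagonal, with one block for each dominant class. Thus the eigenvalues of the dominant classes are those of $R_D$.

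\emph{The spectrum.} By Gershgorin's theorem, every eigenvalue lies in a disc with centre $R_{jj}$ and radius $r-R_{jj}$. Hence $\Re\lambda<r$ for every eigenvalue $\lambda\neq r$. List the eigenvalues $\lambda_1,\dots,\lambda_q$ by decreasing real part, so that $\lambda_1,\dots,\lambda_p$ are the large ones and $\lambda_{p+1},\dots,\lambda_{p'}$ the critical ones. Let $v_1,\dots,v_q$ be any corresponding basis of right eigenvectors, and let $u_1^*,\dots,u_q^*$ be the dual basis of left eigenvectors.

The spectral projections $P_\lambda:=\sum_{\lambda_k=\lambda}v_ku_k^*$ are polynomials in $R$. Consequently,
\begin{equation}\label{PD}
P_\lambda\Cset^D=\{v\in\Cset^D:Rv=\lambda v\}.
\end{equation}
Summing $P_\lambda$ over the small, critical and large eigenvalues gives real matrices $P_-$, $P_0$ and $P_+$ with sum $I$. With $H:=R/r$ and $t^H:=\exp(H\log t)=\sum_\lambda t^{\lambda/r}P_\lambda$, define the real kernel
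\[
G(t):=\begin{cases}\ \ t^{-H}P_-,&0<t\le1,\\ -t^{-H}P_+,&t>1.\end{cases}
\]

\subsection{A central limit theorem}

The limit law is a mixture over the limiting proportions. The following facts about them are essentially known \cite{Gou,Mu}; they are proved in Section \ref{repr}.

\begin{proposition}\label{prop}
Almost surely, $x_n$ converges to a probability vector $V$ with $RV=rV$, and $V^{(i)}>0$ if and only if $i\in D$.
\end{proposition}

If a colour $J$ is chosen according to a probability vector $x$, the column $Re_J$ has covariance matrix
\[
Q(x):=R\,(\diag x-xx^\top)\,R^\top .
\]
We write $Q:=Q(V)$.

\begin{thm}\label{fluc}
Assume (A1)--(A4).
\begin{enumerate}
\item Suppose that $R_D$ has no critical eigenvalue. Then there are complex mean zero random variables $\Xi_1,\dots,\Xi_{p'}$ such that
\begin{equation}\label{case1}
\frac1{\sqrt n}\Big(Y_n-\sum_{k=1}^{p'}n^{\lambda_k/r}\Xi_kv_k\Big)\tolaw\mathcal N(0,A_V),
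\qquad A_V=\int_0^\infty G(t)\,Q\,G(t)^\top dt .
\end{equation}
Almost surely, $(A_V)_{ii}>0$ if and only if the entries $R_{ij}$, $j\in D$, are not all equal. This condition fails for every $i\notin D$. It holds for every $i\in D$ if there are several dominant classes, or if $|D|\ge2$ and $R_D$ is invertible.
\item Suppose that $R_D$ has a critical eigenvalue. Then there are complex mean zero random variables $\Xi_1,\dots,\Xi_p$ such that
\begin{equation}\label{case2}
\frac1{\sqrt{n\log n}}\Big(Y_n-\sum_{k=1}^{p}n^{\lambda_k/r}\Xi_kv_k\Big)\tolaw\mathcal N(0,A_V),
\qquad A_V=\sum_{\lambda\ \mathrm{critical}}P_\lambda QP_\lambda^* .
\end{equation}
Almost surely, $(A_V)_{ii}>0$ if and only if $v^{(i)}\ne0$ for some eigenvector $v\in\Cset^D$ with a critical eigenvalue. In particular $A_V\ne0$, and $(A_V)_{ii}=0$ unless $i$ lies in a dominant class with a critical eigenvalue.
\end{enumerate}
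In both cases, $\Xi_k$ is the limit of $n^{-\lambda_k/r}u_k^*Y_n$, almost surely and in $L^2$.
\end{thm}

\begin{rem}[Comparison with {\cite[Theorem 2.3]{Mu}}]\label{compare}
In \cite{Mu} the covariance matrix is written as $M\Sigma_VM^\top$ in eigenvector coordinates. We check at the end of Section \ref{Proof} that in case 1 this is the matrix in \eqref{case1}. The statements differ in three respects.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item In \cite{Mu} the sum in \eqref{case1} stops at $p$. This makes a difference only if there are critical eigenvalues and none of them belongs to a dominant class. For $p<k\le p'$, the vector $u_k$ then vanishes on $D$ by \eqref{PD}. The statement in \cite{Mu} would therefore give $u_k^*Y_n/\sqrt n\to0$ in probability, that is, $\Xi_k=0$. So the convergence stated there coincides with \eqref{case1} whenever it is true. Section \ref{border} shows that it can be false.
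\item In \cite{Mu}, positive variance is asserted for all dominant colours in case 1, and for all colours of a dominant class with a critical eigenvalue in case 2. Both assertions have exceptions; see Sections \ref{friedman} and \ref{border}. Theorem \ref{fluc} gives the exact criteria.
\item In case 2, the diagonal matrix $\Sigma_V$ printed in \cite{Mu} gives $M\Sigma_VM^\top=\frac12\sum_{p<k\le p'}(u_k^*Qu_k)v_kv_k^*$. For simple critical eigenvalues this is half the correct value. Formula \eqref{case2} agrees with \cite[Theorem 3.3]{J20} for small urns, and with the treatment of Friedman's urn in \cite{Mu} itself.
\end{enumerate}
\end{rem}

\subsection{Applications}

\subsubsection{P\'olya's urn}
For $R=rI$, the kernel is $G(t)=-t^{-1}I$ for $t>1$ and zero otherwise. Hence $A_V=Q$, and
\[
n^{-1/2}(X_n-rnV)\tolaw\mathcal N\big(0,r^2(\diag V-VV^\top)\big).
\]

\subsubsection{Friedman's urn}\label{friedman}
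Let $R=\left(\begin{smallmatrix}\alpha&\beta\\ \beta&\alpha\end{smallmatrix}\right)$ with $\alpha\ge-1$, $\beta>0$ and $\alpha+\beta>0$. Then $V=(\frac12,\frac12)^\top$, and
\[
Q=\frac{(\alpha-\beta)^2}{4}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
A_V=\frac{\alpha+\beta}{|\alpha-3\beta|}\,Q\quad\text{for }\alpha\ne3\beta .
\]
For $\alpha=3\beta$ we are in case 2, and $A_V=Q$. For $\alpha=\beta$ the urn is irreducible and has distinct eigenvalues, but $X_n$ is deterministic. So a dominant colour can have variance zero in case 1.

\subsubsection{Two borderline urns}\label{border}
Let $R=\left(\begin{smallmatrix}1&0\\1&2\end{smallmatrix}\right)$ and $X_0=(1,1)^\top$. Here $r=2$, $D=\{2\}$, and we may take $v_1=e_2$ and $u_2=e_1$. The critical eigenvalue $\lambda_2=1$ belongs to the non-dominant colour. The martingale $X_n^{(1)}/\E X_n^{(1)}$ already has positive variance at $n=1$, and $\E X_n^{(1)}=\prod_{j=1}^n(1+\frac1{2j})$ is of order $\sqrt n$. Thus the $L^2$ limit $\Xi_2$ of $Y_n^{(1)}/\sqrt n$ has positive variance, and its term in \eqref{case1} cannot be omitted. For the limit laws of such triangular urns, see \cite{J06}.

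The irreducible matrix
\[
R=\begin{pmatrix}2&0&1\\0&2&1\\2&2&2\end{pmatrix}
\]
has eigenvalues $4,2,0$, so it falls under case 2. Nevertheless $X_n^{(3)}=X_0^{(3)}+2n$ is deterministic.

\section{Projections and martingales}\label{repr}

Let $\F_n:=\sigma(X_0,\dots,X_n)$. Given $\F_{n-1}$, the colour of the $n$-th draw has law $x_{n-1}$. Therefore
\[
\xi_n:=X_n-X_{n-1}-Rx_{n-1}
\]
are uniformly bounded martingale differences, with conditional covariance matrices $Q_n:=Q(x_{n-1})$.

\begin{lem}[Representation]\label{rep}
There are random vectors $\zeta_j$ with $\|\zeta_j-\xi_j\|\le C/j$ such that
\begin{equation}\label{exact}
X_n=\sum_{j=1}^n(n/j)^H\zeta_j,\qquad n\ge1 .
\end{equation}
If $B_j$ are deterministic matrices with $\sum_j\|B_j\|^2<\infty$, then $\sum_jB_j\zeta_j$ converges almost surely and in $L^2$, and
\begin{equation}\label{bessel}
\E\Big\|\sum_jB_j\zeta_j\Big\|^2\le C\sum_j\|B_j\|^2 .
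\end{equation}
\end{lem}

\begin{proof}
Put $\zeta_1:=X_1$ and $\zeta_j:=X_j-(\frac j{j-1})^HX_{j-1}$ for $j\ge2$. Then the sum in \eqref{exact} telescopes to $X_n$. For $j\ge2$,
\[
\zeta_j-\xi_j=\Big(I+\frac R{s_{j-1}}-\Big(\frac j{j-1}\Big)^H\Big)X_{j-1}.
\]
Both $I+R/s_{j-1}$ and $(\frac j{j-1})^H$ equal $I+H/j+O(j^{-2})$, and $\|X_{j-1}\|\le Cj$. This gives the bound on $\zeta_j-\xi_j$. For the second claim, $\sum_jB_j\xi_j$ is the limit of an $L^2$-bounded martingale with orthogonal increments, and $\sum_j\|B_j\|/j\le C(\sum_j\|B_j\|^2)^{1/2}$ by the Cauchy--Schwarz inequality.
\end{proof}

Fix $\delta\in(0,\frac12)$ so small that $|\Re\lambda/r-\frac12|\ge\delta$ for all non-critical eigenvalues and $\Re\lambda/r\le1-\delta$ for all eigenvalues $\lambda\neq r$. Then, for all $t>0$,
\begin{equation}\label{bounds}
\|t^HP_0\|\le C\sqrt t,\qquad \|G(t)\|\le Ch(t),\quad\text{where } h(t):=t^{-1/2}\min(t,1/t)^\delta .
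\end{equation}
The function $h$ is decreasing and square integrable, so
\begin{equation}\label{riemann}
\frac1n\sum_{j\ge1}\|G(j/n)\|^2\le C\int_0^\infty h(t)^2\,dt<\infty .
\end{equation}
By Lemma \ref{rep} we may therefore define
\[
W:=\sum_{j\ge1}j^{-H}P_+\zeta_j=\lim_{n\to\infty}n^{-H}P_+X_n,\qquad S_n:=\sum_{j\ge1}G(j/n)\,\zeta_j .
\]
By \eqref{exact}, the terms of $S_n$ with $j\le n$ add up to $P_-X_n$, and those with $j>n$ add up to $P_+X_n-n^HW$. This gives the identity on which the proof rests:
\begin{equation}\label{key}
X_n=n^HW+P_0X_n+S_n .
\end{equation}
Moreover, \eqref{exact}--\eqref{riemann} yield
\begin{equation}\label{sizes}
\E\|S_n\|^2\le Cn,\qquad \E\|P_0X_n\|^2\le Cn\log n\qquad(n\ge2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Convergence.} Put $V:=P_rW/r$, so that $RV=rV$. Since $\|n^{-1}n^H-P_r\|\le Cn^{-\delta}$, we obtain from \eqref{key} and \eqref{sizes} that
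\begin{equation}\label{rate}
\E\|x_n-V\|^2\le Cn^{-2\delta},\qquad\text{and hence}\qquad\E\|Q_n-Q\|\le Cn^{-\delta}.
\end{equation}
For an integer $K\ge1/\delta$, the first bound is summable along $n=m^K$, so $x_{m^K}\to V$ almost surely. The whole sequence converges because $\|x_n-x_{n-1}\|\le C/n$.

\emph{Non-dominant colours.} Row $i$ of $RV=rV$ reads $(r-R_{ii})V^{(i)}=\sum_{j\ne i}R_{ij}V^{(j)}$. Hence no arrow leaves the support of $V$. Summing the rows $i\in D$ of $RV=rV$ gives $\sum_{i\in D,\,j\notin D}R_{ij}V^{(j)}=0$. Hence no arrow enters $D$ from a colour in the support. As every colour has a path to $D$, the support lies in $D$ and is a union of dominant classes.

\emph{Dominant colours.} A colour that is present stays present until it is drawn, and it is drawn almost surely because $\sum_n1/s_n=\infty$. Following the arrows and using (A3), we see that almost surely every colour is drawn. Now let $N_n$ be the number of balls in a fixed dominant class. It never decreases, and it grows by $r$ at each draw from the class. So almost surely $N_m>r$ for some $m$. On the event $\{N_m>r\}$ we have, for $n\ge m$,
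\[
\E\Big[\frac{s_{n+1}-r}{N_{n+1}-r}\,\Big|\,\F_n\Big]
\le\frac{N_n}{s_n}\cdot\frac{s_n}{N_n}+\frac{s_n-N_n}{s_n}\cdot\frac{s_n}{N_n-r}=\frac{s_n-r}{N_n-r}.
\]
A non-negative supermartingale is almost surely bounded. Thus $\lim N_n/s_n>0$, and the class belongs to the support of $V$.
\end{proof}

\section{Proof of Theorem \ref{fluc}}\label{Proof}

Both cases follow from one lemma. It is a simple instance of the martingale central limit theorem \cite[Chapter 3]{HH}, and the classical telescoping argument of Lindeberg and L\'evy proves it directly.

\begin{lem}[Weighted sums]\label{clt}
Let $B_{nj}$ be deterministic real $q\times q$ matrices such that, as $n\to\infty$,
\[
\sum_j\|B_{nj}\|^2=O(1),\qquad\sup_j\|B_{nj}\|\to0,\qquad\sum_jB_{nj}QB_{nj}^\top\to\Gamma\quad\text{a.s.}
\]
Then $\sum_jB_{nj}(\zeta_j-\E\zeta_j)\tolaw\mathcal N(0,\Gamma)$.
\end{lem}

\begin{proof}
H\"older's inequality gives $\sum_j\|B_{nj}\|/j\le C(\sum_j\|B_{nj}\|^3)^{1/3}\to0$. So we may replace $\zeta_j-\E\zeta_j$ by $\xi_j$. Fix $\theta\in\Rset^q$ and $m\in\Nset$, write $a_j:=B_{nj}^\top\theta$, and put
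\[
\Phi_k:=\exp\Big(\ii\sum_{j\le k}a_j^\top\xi_j-\frac12\sum_{j>k}a_j^\top Q_ma_j\Big),\qquad0\le k\le\infty .
\]
The difference $\Phi_k-\Phi_{k-1}$ is the product of $\exp(\ii a_k^\top\xi_k)-\exp(-\frac12a_k^\top Q_ma_k)$ and a factor of modulus at most $1$. It is therefore bounded by $C\|a_k\|$, and the differences with $k<m$ tend to zero as $n\to\infty$. For $k\ge m$ the second factor is $\F_{k-1}$-measurable. Conditioning on $\F_{k-1}$ and expanding the two exponentials gives
\[
|\E\Phi_k-\E\Phi_{k-1}|\le C\|a_k\|^2\big(\|a_k\|+\E\|Q_k-Q_m\|\big).
\]
Also, $|\Phi_0-\exp(-\frac12\sum_ja_j^\top Qa_j)|\le C\|Q_m-Q\|$. The constants do not depend on $k$, $m$ or $n$. Summing over $k$ and using \eqref{rate}, we obtain
\[
\limsup_{n\to\infty}\big|\E\Phi_\infty-\E\exp(-\tfrac12\theta^\top\Gamma\theta)\big|\le Cm^{-\delta}.
\]
Here $\E\Phi_\infty$ is the characteristic function of $\sum_jB_{nj}\xi_j$ at $\theta$. Let $m\to\infty$.
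\end{proof}

\begin{proof}[Proof of Theorem \ref{fluc}]
For $w\in\Rset^q$, the number $w^\top Qw$ is the variance of $w^\top Re_J$ when $J$ has law $V$. By Proposition \ref{prop}, it vanishes if and only if $w^\top Re_j$ is the same for all $j\in D$. So, almost surely, the range of $Q$ is
\[
U:=\{Ry:\ y\in\Rset^D,\ \mathbf 1^\top y=0\}\subseteq\Rset^D .
\]
This space is invariant under $R$, because $\mathbf 1^\top R=r\mathbf 1^\top$.

\medskip
\emph{Case 1, convergence.} By \eqref{PD}, $P_0$ vanishes on $\Cset^D$, so $P_0Q=0$. With \eqref{rate} we get
\[
\E\|P_0\xi_j\|^2=\E\tr\big(P_0(Q_j-Q)P_0^\top\big)\le Cj^{-\delta}.
\]
Since $\|j^{-H}P_0\|\le Cj^{-1/2}$ and $\|\zeta_j-\xi_j\|\le C/j$, the sums $n^{-H}P_0X_n=\sum_{j\le n}j^{-H}P_0\zeta_j$ converge almost surely and in $L^2$, to $W_0$ say. Hence $P_0X_n=n^HW_0+o(\sqrt n)$ in $L^2$. Define the $\Xi_k$ by
\[
W+W_0-\E[W+W_0]=\sum_{k\le p'}\Xi_kv_k .
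\]
Subtracting expectations in \eqref{key}, we find that
\[
Y_n-\sum_{k\le p'}n^{\lambda_k/r}\Xi_kv_k=S_n-\E S_n+o(\sqrt n)\qquad\text{in }L^2 .
\]
Apply Lemma \ref{clt} with $B_{nj}=n^{-1/2}G(j/n)$. Its first condition is \eqref{riemann}. The second holds because $n^{-1/2}h(1/n)=n^{-\delta}$. Finally,
\[
\sum_jB_{nj}QB_{nj}^\top=\int_0^\infty G\Big(\frac{\lceil nt\rceil}n\Big)\,Q\,G\Big(\frac{\lceil nt\rceil}n\Big)^\top dt\longrightarrow\int_0^\infty G(t)\,Q\,G(t)^\top dt
\]
by dominated convergence, with majorant $Ch^2$. This proves \eqref{case1}.

\medskip
\emph{Case 1, variances.} We show that $A_V$ has the same range $U$ as $Q$. If $w^\top A_Vw=0$, then $w^\top G(t)Q=0$ for all $t\ne1$, by continuity. Letting $t\to1$ from both sides gives
\[
0=w^\top\big(G(1-)-G(1+)\big)Q=w^\top(P_-+P_+)Q=w^\top Q,
\]
so $w\perp U$. Conversely, $G(t)$ is a polynomial in $R$ and so maps $U$ into itself. Hence $w\perp U$ implies $w^\top G(t)Q=0$ for all $t$, and then $w^\top A_Vw=0$.

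In particular, $(A_V)_{ii}=0$ if and only if $e_i\perp U$, which means that row $i$ of $R$ is constant on $D$. For $i\notin D$, this row is zero on $D$. For $i\in D$, it is zero on every other dominant class, but not on all of $D$, since $(RV)^{(i)}=rV^{(i)}>0$. So it is not constant if there are several dominant classes. If $R_D$ is invertible and $|D|\ge2$, then $U=\{y\in\Rset^D:\mathbf 1^\top y=0\}$, which is not orthogonal to $e_i$ for any $i\in D$.

\medskip
\emph{Case 2, convergence.} Define the $\Xi_k$ by $W-\E W=\sum_{k\le p}\Xi_kv_k$. By \eqref{key} and \eqref{sizes},
\[
Y_n-\sum_{k\le p}n^{\lambda_k/r}\Xi_kv_k=P_0Y_n+O(\sqrt n)\qquad\text{in }L^2 .
\]
In view of \eqref{exact}, apply Lemma \ref{clt} with $B_{nj}=(n\log n)^{-1/2}(n/j)^HP_0$ for $j\le n$, and $B_{nj}=0$ for $j>n$. The first two conditions hold because $\|B_{nj}\|^2\le C/(j\log n)$. A critical eigenvalue $\mu$ satisfies $\bar\mu=r-\mu$, so
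\[
\sum_jB_{nj}QB_{nj}^\top=\sum_{\lambda,\mu\ \mathrm{critical}}P_\lambda QP_\mu^*\ \frac1{\log n}\sum_{j=1}^n\frac1j\Big(\frac nj\Big)^{(\lambda-\mu)/r}.
\]
The exponent $(\lambda-\mu)/r$ is purely imaginary, and the inner sum equals $\int_0^{\log n}e^{y(\lambda-\mu)/r}dy+O(1)$. This is $\log n+O(1)$ if $\lambda=\mu$ and bounded otherwise, which proves \eqref{case2}.

\medskip
\emph{Case 2, variances.} For critical $\lambda$ we have $P_\lambda R=\lambda P_\lambda$ and $P_\lambda V=0$. Therefore
\[
(A_V)_{ii}=\sum_{\lambda\ \mathrm{critical}}|\lambda|^2\sum_{j\in D}V^{(j)}\,|(P_\lambda)_{ij}|^2 .
\]
All $V^{(j)}$ in this sum are positive. So $(A_V)_{ii}>0$ exactly when, for some critical $\lambda$, a vector in $P_\lambda\Cset^D$ has a non-zero $i$-th coordinate. By \eqref{PD}, this is the stated criterion.

\medskip
The last assertion of the theorem holds because $W$ and $W_0$ are the almost sure and $L^2$ limits of $n^{-H}P_+X_n$ and $n^{-H}P_0X_n$.
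\end{proof}

\textbf{Comments on the covariance structure.} We conclude by writing the matrix in \eqref{case1} in the coordinates of \cite{Mu}. Let $Z$ be centered Gaussian with covariance matrix $A_V$ given $V$, and put $Z_k:=u_k^*Z$ and $d_k:=u_k^*V$. The integral in \eqref{case1} gives
\begin{equation}\label{coord}
\E[Z_k\bar Z_\ell\mid V]=u_k^*A_Vu_\ell=c_{k\ell}\,\lambda_k\bar\lambda_\ell\Big(\sum_{m=1}^qV^{(m)}\bar u_k^{(m)}u_\ell^{(m)}-d_k\bar d_\ell\Big),
\end{equation}
where
\[
c_{k\ell}=\begin{cases}r/(\lambda_k+\bar\lambda_\ell-r),&\lambda_k,\lambda_\ell\text{ both large},\\ r/(r-\lambda_k-\bar\lambda_\ell),&\lambda_k,\lambda_\ell\text{ both small},\\ 0,&\text{otherwise.}\end{cases}
\]
The basis used in \cite{Mu} is closed under complex conjugation. For $\lambda_k=r$, its vector $u_k$ agrees on $D$ with the indicator of the $k$-th dominant class. With this choice there are three possibilities.
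\begin{enumerate}[itemsep=0pt]
\item If $\lambda_k=\lambda_\ell=r$, then \eqref{coord} equals $r^2d_k(1-d_k)$ for $k=\ell$ and $-r^2d_kd_\ell$ for $k\ne\ell$. Here $d_k=\Xi_k/r+u_k^*x_0$, since $u_k^*x_n$ is a martingale.
\item If $\lambda_k=r\ne\lambda_\ell$, then \eqref{coord} vanishes. Indeed, $V$ and its restriction to a dominant class are eigenvectors for $r$, so $u_\ell^*$ annihilates both.
\item If neither eigenvalue is $r$, then $d_k=d_\ell=0$.
\end{enumerate}
Conjugating $\lambda_\ell$ and $u_\ell$ in \eqref{coord} gives $\E[Z_kZ_\ell\mid V]$. The conditional covariances of $\Re Z_k$ and $\Im Z_k$ with $\Re Z_\ell$ and $\Im Z_\ell$ follow by linearity, and they are the entries of the matrix $\Sigma_V$ in \cite[Section 4]{Mu}, with those of critical eigenvalues read as zero. Since $Z=\sum_k(\Re Z_k\,\Re v_k-\Im Z_k\,\Im v_k)$, we have $A_V=M\Sigma_VM^\top$ for $M=(\Re v_1,-\Im v_1,\dots,\Re v_q,-\Im v_q)$.

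\end{document}
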